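\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\KT}{\mathrm{KT}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\ini}{\trianglelefteq}
\newcommand{\rest}{\restriction}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
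\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The isomorphism theorem and Martin's axiom]{The Keisler--Shelah isomorphism theorem and Martin's axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C20, 03E35, 03E17, 03E50}

\begin{document}
\begin{abstract}
We extend work of Golshani and Shelah on Keisler's isomorphism theorem without the continuum hypothesis. We show that it is consistent with Martin's axiom and an arbitrarily large continuum that any two elementarily equivalent countable models have isomorphic ultrapowers with respect to \emph{every} non-principal ultrafilter on $\omega$, and even isomorphic reduced powers with respect to every filter containing the cofinite sets. For models of size at most $\aleph_1$, the statement about reduced powers is equivalent to $\cof(\mathcal N)=\aleph_1$. Both results rest on a characterization of the filters for which the isomorphism theorem holds. We also correct a hypothesis in the theorem of Golshani and Shelah and answer two questions of Goto.
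\end{abstract}
\maketitle

\section{Introduction}

Ultrapowers turn elementary equivalence into isomorphism, but whether a countable index set is enough for this depends on set theory. Keisler \cite{Ke} proved from the continuum hypothesis, $\CH$, that elementarily equivalent models of size at most $\aleph_1$ in a countable language have isomorphic ultrapowers on $\omega$; any non-principal ultrafilter will do. Shelah eliminated $\CH$ by enlarging the index set \cite{Sh13}, and showed that on $\omega$ the theorem can fail even for countable models \cite{Sh326}. Under Martin's axiom, $\MA$, Ellentuck and Rucker \cite{ER} constructed one ultrafilter which works for all countable models. Let $\KT(\mu)$ say that any two elementarily equivalent models of size at most $\mu$ have isomorphic ultrapowers with respect to some ultrafilter on $\omega$. Golshani and Shelah \cite{GS1} refuted $\KT(\aleph_2)$. Goto \cite{Go} derived $\mathfrak b=\aleph_1$ from $\KT(\aleph_1)$ and $\cov(\mathcal N)\le\mathfrak d$ from $\KT(\aleph_0)$. Here $\mathcal N$ is the null ideal, and $\mathcal M$ will be the meager ideal.

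Our starting point is the main theorem of \cite{GS2}, Theorem 2.22 there, which deals with all ultrafilters at once. Assuming GCH and $\lambda>\cf(\lambda)=\aleph_1$, it asserts that in a c.c.c.\ extension with $2^{\aleph_0}=\lambda$, elementarily equivalent ultraproducts $\prod_{\cD}M_n$ and $\prod_{\cD}N_n$ of models of size at most $\aleph_1$ are isomorphic. The only proviso is $\limsup_n\mathbf k_n=\infty$, where $\mathbf k_n$ measures how long the second player survives in the Ehrenfeucht--Fra\"iss\'e game on $M_n$ and $N_n$. We will see that this conclusion implies $\CH$, and that the theorem becomes correct when $\limsup$ is replaced by $\lim$. The corrected form still covers all ultrapowers. Its proof is a recursion of length $\omega_1$ which needs $\cof(\mathcal N)=\aleph_1$. To our knowledge, even the assertion that elementarily equivalent \emph{countable} models have isomorphic ultrapowers for every non-principal ultrafilter on $\omega$, called (Iso 1) in \cite{Sh509}, has been known to hold only when $\cof(\mathcal N)=\aleph_1$.

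In Section \ref{char} we characterize, in ZFC, the filters for which the isomorphism theorem holds, both for countable models and for models of size at most $\aleph_1$ (Theorem \ref{thm:char}). In Section \ref{force} we prove our main result, Theorem \ref{thm:main}. For every regular uncountable $\kappa$ and every infinite $\lambda=\lambda^{<\kappa}$, it gives a c.c.c.\ extension in which $2^{\aleph_0}=\lambda$, $\mathfrak b=\mathfrak d=\kappa$, $\MA_{<\kappa}$ holds, and the isomorphism theorem for countable models holds modulo every filter containing the cofinite sets. For $\kappa=\aleph_1$ it applies to models of size $\aleph_1$ too, and contains the corrected theorem of \cite{GS2}. The essentially new case is $\kappa>\aleph_1$, and $\kappa=\lambda$ gives full Martin's axiom. In Section \ref{imp} we show that the correction is necessary. We also prove that $\KT(\aleph_1)$ implies $\non(\mathcal M)=\aleph_1$ and that $\KT(\aleph_0)$ implies $\non(\mathcal M)\le\cov(\mathcal M)$, which answers questions (1) and (2) of \cite[Section 6]{Go}.

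\section{Characterizing the Keisler isomorphism theorem}\label{char}

In this section we reduce the isomorphism theorem to a covering property of the filter.

\begin{notation}
Vocabularies are countable. A \emph{filter} is a proper filter on $\omega$ which includes the filter $\Fr$ of cofinite sets, so ultrafilters are non-principal. We write $\forall_{\cF}n\,\phi(n)$ for $\{n:\phi(n)\}\in\cF$, and $\lim_{\cF}k=\infty$ if $\forall_{\cF}n\,(k(n)\ge j)$ for every $j<\omega$. Reduced products are denoted by $\prod_{\cF}M_n$ and reduced powers by $M^\omega/\cF$. The length of a finite sequence $\sigma$ is $|\sigma|$, and $\sigma\ini\rho$ means that $\sigma$ is an initial segment of $\rho$. We call $\sigma,\rho$ \emph{comparable} if $\sigma\ini\rho$ or $\rho\ini\sigma$.
\end{notation}

\begin{definition}
\begin{enumerate}
\item Sequences $\langle M_n:n<\omega\rangle$ and $\langle N_n:n<\omega\rangle$ of models of one vocabulary are \emph{$\cF$-equivalent} if $\forall_{\cF}n\,(M_n\models\phi\Leftrightarrow N_n\models\phi)$ for every sentence $\phi$.
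\item $\Iso(\mu)$ is the statement that for any two $\Fr$-equivalent sequences of models of size at most $\mu$ and every filter $\cF$, we have $\prod_{\cF}M_n\cong\prod_{\cF}N_n$.
\end{enumerate}
\end{definition}

For an ultrafilter $\cD$, $\cD$-equivalence means that the ultraproducts are elementarily equivalent. By the Ehrenfeucht--Fra\"iss\'e theorem, $\Fr$-equivalence is the condition $\lim_n\mathbf k_n=\infty$ of the introduction.

\begin{definition}
Let $X_n$, $n<\omega$, be non-empty sets, let $k\in\baire$, and let $\cF$ be a filter.
\begin{enumerate}
\item A \emph{slalom} is a function $s$ on $\omega$ such that $s(n)$ is a finite \emph{sequence} from $X_n$. It has \emph{width} $k$ if $|s(n)|\le k(n)$ for all $n$. It \emph{$\cF$-captures} $x\in\prod_nX_n$ if $\forall_{\cF}n\,(x(n)\in\ran s(n))$.
\item An \emph{$\cF$-cover} of $\prod_nX_n$ of width $k$ is a set of slaloms of width $k$ such that every $x\in\prod_nX_n$ is $\cF$-captured by one of them. It is \emph{coherent} if any two of its members $s,t$ satisfy $\forall_{\cF}n\,(s(n),t(n)\text{ are comparable})$.
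\item $\Cov_0(\cF,k)$ says that $\baire$ has a coherent $\cF$-cover of width $k$.
\item $\Cov_1(\cF,k)$ says that $\baire$ has an $\cF$-cover of width $k$ and of size at most $\aleph_1$.
\end{enumerate}
\end{definition}

Applying surjections $\omega\to X_n$ to the entries turns a (coherent) cover of $\baire$ into a (coherent) cover of any product of non-empty countable sets, without increasing its width or size. By Bartoszy\'nski's theorem \cite[Section 2.3]{BJ}, $\cof(\mathcal N)$ is the least size of an $\Fr$-cover of $\baire$ of width $\id$, the identity function. So $\Cov_1(\Fr,\id)$ says that $\cof(\mathcal N)=\aleph_1$. The usual argument for changing the width preserves coherence.

\begin{lemma}\label{width}
Let $i<2$. If $\Cov_i(\Fr,k)$ holds for some $k$, then $\Cov_i(\Fr,k')$ holds for every $k'$ tending to infinity.
\end{lemma}
\begin{proof}
Choose $n_0<n_1<\cdots$ with $k'(n)\ge k(j)$ for $n\ge n_j$, and put $I_j=[n_j,n_{j+1})$. Take a cover of $\prod_j{}^{I_j}\omega$ of width $k$, of the given kind. For $s$ in this cover and $n\in I_j$, let $s'(n)$ be the sequence obtained by evaluating the entries of $s(j)$ at $n$. Let $s'(n)$ be empty for $n<n_0$. The slaloms $s'$ form the required cover.
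\end{proof}

The next proposition uses winning strategies coordinate by coordinate, as in \cite{KS} and \cite{GS2}. Coherence takes the place of the transfinite recursion, so the cover may have any size.

\begin{proposition}\label{game}
Suppose $\langle M_n:n<\omega\rangle$ and $\langle N_n:n<\omega\rangle$ are $\cF$-equivalent, and let $X_n$ be the disjoint union of $M_n$ and $N_n$. Then there is $k\in\baire$ with $\lim_{\cF}k=\infty$ such that:
\begin{enumerate}
\item[$(*)$] if $\prod_nX_n$ has a coherent $\cF$-cover of width $k$, then $\prod_{\cF'}M_n\cong\prod_{\cF'}N_n$ for every filter $\cF'\supseteq\cF$.
\end{enumerate}
If $M_n\equiv N_n$ for all $n$, then $(*)$ holds for every $k$ with $\lim_{\cF}k=\infty$.
\end{proposition}
\begin{proof}
Replacing functions and constants by their graphs, we may assume that the vocabulary is relational. Write it as an increasing union of finite vocabularies $\tau_j$, with $\tau_0=\emptyset$. Let $k(n)$ be the largest $j\le n$ such that $M_n$ and $N_n$ agree on all $\tau_j$-sentences of quantifier rank at most $2j$. For each $j$ there are finitely many such sentences up to equivalence, so $\lim_{\cF}k=\infty$. If $M_n\equiv N_n$ for all $n$, take instead any $k$ with $\lim_{\cF}k=\infty$.

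For each $n$, fix a winning strategy for the second player in the Ehrenfeucht--Fra\"iss\'e game with $2k(n)$ rounds on the $\tau_{k(n)}$-reducts of $M_n$ and $N_n$. For a sequence $\sigma$ from $X_n$ with $|\sigma|\le k(n)$, let $f^n_\sigma\subseteq M_n\times N_n$ be the partial map which results when the first player plays the entries of $\sigma$ in order against this strategy. Then $\sigma\ini\rho$ implies $f^n_\sigma\subseteq f^n_\rho$. Since at least $k(n)$ rounds remain, $f^n_\sigma$ preserves all $\tau_{k(n)}$-formulas of quantifier rank at most $k(n)$.

Let $\mathcal S$ be a coherent $\cF$-cover of width $k$. For $a\in\prod_nM_n$ and $b\in\prod_nN_n$ put
\[
a\mathrel Rb\iff(\exists s\in\mathcal S)\ \forall_{\cF}n\ \big((a(n),b(n))\in f^n_{s(n)}\big).
\]
As $\mathcal S$ is a cover, $R$ has domain $\prod_nM_n$ and range $\prod_nN_n$. Suppose $s_j$ witnesses $a_j\mathrel Rb_j$ for $j\le l$. For $\cF$-almost all $n$ the sequences $s_0(n),\dots,s_l(n)$ are pairwise comparable. If $\sigma$ is the longest of them, then all the pairs $(a_j(n),b_j(n))$ lie in $f^n_\sigma$. Hence for every formula $\phi$,
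\[
\forall_{\cF}n\ \big(M_n\models\phi(a_0(n),\dots,a_l(n))\Leftrightarrow N_n\models\phi(b_0(n),\dots,b_l(n))\big).
\]
Applied to atomic formulas, including equality, this shows that $R$ induces an isomorphism modulo every $\cF'\supseteq\cF$.
\end{proof}

The following lemma isolates the diagonalization from the proof of \cite[Proposition 2.11]{GS2}.

\begin{lemma}\label{aleph1}
Suppose $\Cov_1(\cF,w)$ holds, $\lim_{\cF}k/(w+1)=\infty$, and $0<|X_n|\le\aleph_1$ for all $n$. Then $\prod_nX_n$ has a coherent $\cF$-cover of width $k$.
\end{lemma}
\begin{proof}
The product $\prod_nX_n$ is a union of $\aleph_1$ products of countable sets, so it has an $\cF$-cover $\{t_\alpha:\alpha<\omega_1\}$ of width $w$. Call a slalom $s$ \emph{small} if $\forall_{\cF}n\,(j\cdot|s(n)|\le k(n))$ for every $j$. Each $t_\alpha$ is small. We define small slaloms $s_\alpha$, $\alpha<\omega_1$, such that $\forall_{\cF}n\,(s_\beta(n)\ini s_\alpha(n))$ whenever $\beta<\alpha$.

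Let $s_0(n)$ be empty, and let $s_{\alpha+1}(n)=s_\alpha(n)^\frown t_\alpha(n)$. For limit $\alpha$, choose $\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$. Let $j(n)$ be the largest $j\le n$ such that
\[
s_{\alpha_0}(n)\ini\cdots\ini s_{\alpha_j}(n)\quad\text{and}\quad j\cdot|s_{\alpha_j}(n)|\le k(n),
\]
and put $s_\alpha(n)=s_{\alpha_{j(n)}}(n)$. Each fixed $j$ satisfies these requirements for $\cF$-almost all $n$, so $\lim_{\cF}j(n)=\infty$. Thus $s_\alpha$ is small and lies above all its predecessors.

Finally, replace $s_\alpha(n)$ by the empty sequence whenever $|s_\alpha(n)|>k(n)$. This changes nothing modulo $\cF$ and gives the required cover.
\end{proof}

For the converse direction we need test models. The idea of comparing a standard model with a non-standard one, whose ultrapower is easily covered by small sets, comes from \cite{Sh326}; see also \cite[Section 4]{Go}. Fix a recursive bijection $j\mapsto\sigma_j$ from $\omega$ onto ${}^{<\omega}\omega$, and let $\bA=(\omega,+,\cdot,E,B,C)$, where
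\[
xEj\iff x\in\ran\sigma_j,\qquad jBz\iff|\sigma_j|\le z,
\]
and $jCl$ holds when $\sigma_j$ and $\sigma_l$ are comparable.

\begin{lemma}\label{test}
Let $N^0\equiv\bA$ be countable and let $c\in N^0$ be non-standard. There is $N^1\succ N^0$ of size at most $\aleph_1$ such that the following holds for $i<2$ and every filter $\cF$. If $\pi:(N^i)^\omega/\cF\to\bA^\omega/\cF$ is an isomorphism which sends the class $[c]$ of the constant function $c$ to $[k]$, then $\Cov_i(\cF,k)$ holds.
\end{lemma}
\begin{proof}
Let $N^0=\{a_j:j<\omega\}$. For each $j$, the function sending a $(j+1)$-tuple to its code is definable in $\bA$. Let $e_j\in N^0$ be its value at $(a_0,\dots,a_j)$. By elementarity, $e_jBc$ and $e_jCe_l$ for all $j,l$, and $a_lEe_j$ for $l\le j$. Put
\[
Y_0=\{[\langle e_{f(n)}:n<\omega\rangle]:f\in\baire\}\subseteq(N^0)^\omega/\cF.
\]
By the same observation and compactness, there is an elementary chain $\langle K_\alpha:\alpha<\omega_1\rangle$ of countable models with $K_0=N^0$, and there are $d_\alpha\in K_{\alpha+1}$ such that $d_\alpha Bc$ and $aEd_\alpha$ for all $a\in K_\alpha$. Let $N^1=\bigcup_\alpha K_\alpha$ and $Y_1=\{[d_\alpha]:\alpha<\omega_1\}$. Note that every $\omega$-sequence from $N^1$ lies in some $K_\alpha$.

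In both cases, every element of $(N^i)^\omega/\cF$ is $E$-related to some $y\in Y_i$, and $yB[c]$ for all $y\in Y_i$. Any two members of $Y_0$ are $C$-related. For $y\in Y_i$ choose $g\in\baire$ with $\pi(y)=[g]$. Let $s_y(n)=\sigma_{g(n)}$ if this sequence has length at most $k(n)$, and let $s_y(n)$ be empty otherwise. Since $\pi$ is onto and preserves $E$, $B$ and $C$, the set $\{s_y:y\in Y_i\}$ witnesses $\Cov_i(\cF,k)$.
\end{proof}

\begin{theorem}\label{thm:char}
Let $i<2$, and fix $N^0,N^1$ as in Lemma \ref{test}.
\begin{enumerate}
\item For every filter $\cF$ the following are equivalent:
\begin{enumerate}
\item $M^\omega/\cF\cong N^\omega/\cF$ for all $M\equiv N$ of size at most $\aleph_i$;
\item $\bA^\omega/\cF\cong(N^i)^\omega/\cF$;
\item $\Cov_i(\cF,k)$ holds for some $k$.
\end{enumerate}
\item For every ultrafilter $\cD$ the following are equivalent:
\begin{enumerate}
\item any two elementarily equivalent $\cD$-ultraproducts of models of size at most $\aleph_i$ are isomorphic;
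\item $\Cov_i(\cD,k)$ holds for every $k$ with $\lim_{\cD}k=\infty$.
\end{enumerate}
\item $\Iso(\aleph_i)$ is equivalent to $\Cov_i(\Fr,\id)$. In particular, $\Iso(\aleph_1)$ holds if and only if $\cof(\mathcal N)=\aleph_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Clearly (a) implies (b), and (b) implies (c) by Lemma \ref{test}. Assume (c), and put $k'(n)=(n+1)(k(n)+1)$. Every product of non-empty sets of size at most $\aleph_i$ has a coherent $\cF$-cover of width $k'$; for $i=1$ use Lemma \ref{aleph1}. The last sentence of Proposition \ref{game} gives (a).

(2) Assume (b). Given $\cD$-equivalent sequences, take $k$ from Proposition \ref{game}. The cover required in $(*)$ exists; for $i=1$ use Lemma \ref{aleph1} with $w=\lfloor\sqrt k\rfloor$. This proves (a).

Assume (a), and let $\lim_{\cD}k=\infty$. Let $(K^0,c)$ be a countable elementary submodel of $\prod_{\cD}(\bA,k(n))$, in the vocabulary with one new constant. Then $c$ is non-standard, and Lemma \ref{test} provides $K^1\succ K^0$. By (a), $(K^i,c)^\omega/\cD\cong\prod_{\cD}(\bA,k(n))$. The isomorphism sends $[c]$ to $[k]$, so $\Cov_i(\cD,k)$ holds.

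(3) $\Iso(\aleph_i)$ implies $\Cov_i(\Fr,\id)$ by (1) and Lemma \ref{width}. Conversely, $\Cov_i(\Fr,\id)$ gives $\Cov_i(\Fr,k)$ for all $k$ tending to infinity. The first paragraph of the proof of (2), with $\Fr$ in place of $\cD$, then gives an isomorphism modulo every filter.
\end{proof}

\section{Forcing the isomorphism theorem with Martin's axiom}\label{force}

We now force $\Cov_0(\Fr,\id)$ by adding a long chain of slaloms, each of which end-extends the earlier ones at almost all coordinates. The difficulty is the chain condition at stages of cofinality $\omega_1$, where bounding the chain amounts to filling a gap. That generically added gaps can be filled by c.c.c.\ forcing is an idea of Kunen and Laver (see \cite{La}), also used in \cite{BFZ} and, for coherent families of functions, in \cite{BM}. Here the slaloms must in addition stay narrow and capture all earlier reals, while arbitrary c.c.c.\ forcing notions are interleaved.

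\begin{notation}
In this section slaloms take values in ${}^{<\omega}\omega$. We write $s\ini t$ if $s(n)\ini t(n)$ for all $n$, and $s\ini^*t$ if this holds for all but finitely many $n$. We write $s\parallel t$ if $s(n)$ and $t(n)$ are comparable for \emph{all} $n$, and then $(s\vee t)(n)$ is the longer of the two. A \emph{finite modification} of $s$ is a slalom which differs from $s$ at finitely many $n$. We call $s$ \emph{thin} if $n-|s(n)|$ tends to infinity. Let $H$ be the countable set of all $h\in\baire$ such that the integer $n-h(n)$ is eventually constant.
\end{notation}

If $s$ is thin and $h\in H$, then $h(n)-|s(n)|$ tends to infinity.

\begin{definition}
A \emph{tower} is a set $S$ of thin slaloms which contains the everywhere empty slalom, is closed under finite modifications, and is linearly preordered by $\ini^*$. For a tower $S$, the conditions of $\bQ(S)$ are the triples $(u,\varphi,h)$ such that
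\begin{enumerate}
\item[$(\alpha)$] $u\in S$ and $h\in H$;
\item[$(\beta)$] $\varphi:\omega\to[\omega]^{<\omega}$ and $\sup_n|\varphi(n)|<\omega$;
\item[$(\gamma)$] $|u(n)|+|\varphi(n)|\le h(n)\le n$ for all $n$.
\end{enumerate}
The condition $(u',\varphi',h')$ extends $(u,\varphi,h)$ if $u\ini u'$ and, for all $n$,
\[
h'(n)\le h(n)\quad\text{and}\quad\varphi(n)\subseteq\ran u'(n)\cup\varphi'(n).
\]
The \emph{generic slalom} $s$ is defined by letting $s(n)$ be the union of the sequences $u(n)$ for $(u,\varphi,h)$ in the generic filter. A condition is \emph{$(m,L,K)$-prepared} if
\begin{itemize}
\item $\varphi(n)=\emptyset$ and $h(n)=|u(n)|$ for $n<m$;
\item $|\varphi(n)|\le L$ and $|u(n)|+2L+K\le h(n)$ for $n\ge m$.
\end{itemize}
\end{definition}

Thus $\varphi(n)$ lists numbers which must appear in $s(n)$, without fixing their positions. Note that if $u,t\in S$ and $u\parallel t$, then $u\vee t\in S$.

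\begin{lemma}\label{basic}
Let $S$ be a tower and let $s$ be the generic slalom of $\bQ(S)$.
\begin{enumerate}
\item Given a condition and $K<\omega$, there is $L$ such that for all large $m$ the condition has an $(m,L,K)$-prepared extension.
\item $(u,\varphi,h)$ forces that $u\ini s$, that $s$ has width $h$, and that $\varphi(n)\subseteq\ran s(n)$ for all $n$. If it is $(m,L,K)$-prepared, it forces $s\rest m=u\rest m$.
\item It is forced that $s$ is thin and has width $\id$, that $t\ini^*s$ for all $t\in S$, and that $s$ $\Fr$-captures every $x\in\baire$ of the ground model.
\item $\bQ(S)$ is c.c.c.\ provided that
\begin{enumerate}
\item[$(\dagger)$] for every sequence $\langle q_\xi:\xi<\omega_1\rangle$ from $S$ there are $\xi<\eta$ with $q_\xi\parallel q_\eta$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $(u,\varphi,h)$, let $L=\sup_n|\varphi(n)|$. As $u$ is thin, the requirement for $n\ge m$ holds once $m$ is large. For $n<m$, append the members of $\varphi(n)$ to $u(n)$, make $\varphi(n)$ empty, and lower $h(n)$ to the new length.

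(2) This follows from the definition of the order and (1).

(3) Let $(u,\varphi,h)$ be a condition. Each of the following changes gives an extension, if it is made at all $n$ beyond a sufficiently large bound: replacing $h(n)$ by $\min\{h(n),n-K\}$ for a given $K$; replacing $u(n)$ by the longer of $u(n)$ and $t(n)$; adding $x(n)$ to $\varphi(n)$. Now use (2) and genericity.

(4) Given $\aleph_1$ conditions, we may extend them and pass to an uncountable subfamily so that all are $(m,L,0)$-prepared with the same $m$, $L$ and $h$. By $(\dagger)$, two of them, $(u,\varphi,h)$ and $(u',\varphi',h)$, satisfy $u\parallel u'$. Then $(u\vee u',\langle\varphi(n)\cup\varphi'(n):n<\omega\rangle,h)$ extends both.
\end{proof}

\begin{definition}
A finite support iteration $\langle\bP_\alpha,\dot\bQ_\beta:\alpha\le\delta,\ \beta<\delta\rangle$ is \emph{admissible} if:
\begin{enumerate}
\item for odd $\beta$, $\dot\bQ_\beta$ is forced to be c.c.c.;
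\item for even $\beta$, in particular for limit $\beta$, $\dot\bQ_\beta$ is forced to be $\bQ(S_\beta)$, and its generic slalom is called $s_\beta$.
\end{enumerate}
Here $S_\alpha$, for $\alpha\le\delta$, consists of the finite modifications of the empty slalom and of the $s_\beta$ for even $\beta<\alpha$.
\end{definition}

By Lemma \ref{basic}(3) and induction, each $S_\alpha$ is a tower. A \emph{simple name} is the canonical name for a specified finite modification of the empty slalom or of a specified $s_\beta$. If $\dot q$ names a member of $S_\alpha$, then densely many conditions force $\dot q$ to be equal to some simple name. In an extension by $\bP_\gamma$, we write $\bP_{\gamma,\alpha}$ for the remaining finite support iteration on $[\gamma,\alpha)$.

The next lemma is the main point. It describes a generic slalom by an earlier slalom $r$ and a bound $g$, in such a way that any earlier slalom fitting the same description can be made comparable with it everywhere.

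\begin{lemma}\label{key}
Consider an admissible iteration, let $\gamma\le\alpha\le\delta$, and work in an extension by $\bP_\gamma$. Suppose $p\in\bP_{\gamma,\alpha}$, $\dot q$ is a $\bP_{\gamma,\alpha}$-name for a member of $S_\alpha$, and $K<\omega$. Then there are $r\in S_\gamma$ and $g\in H$ such that:
\begin{enumerate}
\item[(a)] some extension of $p$ forces that $r\ini\dot q$ and $|\dot q(n)|+K\le g(n)$ for all $n$;
\item[(b)] for every $t\in S_\gamma$ of width $g$ with $r\ini t$, some extension of $p$ forces $t\parallel\dot q$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\alpha$, for all $p$, $\dot q$ and $K$. If $\alpha=\gamma$, let $r$ be the value of $\dot q$, and take any $g\in H$ with $|r(n)|+K\le g(n)$ for all $n$.

Let $\alpha>\gamma$. We are free to extend $p$, so we may assume that $\dot q$ is simple. If $\alpha$ is a limit, then for some $\beta\in[\gamma,\alpha)$ we have $p\in\bP_{\gamma,\beta}$ and $\dot q$ names a member of $S_\beta$, and the induction hypothesis applies. If $\alpha=\beta+1$ and $\dot q$ names a member of $S_\beta$, apply the induction hypothesis to $p\rest\beta$ and leave $p(\beta)$ unchanged.

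In the remaining case $\alpha=\beta+1$, $\beta$ is even, and $\dot q$ is a specified finite modification of $s_\beta$. By Lemma \ref{basic}(1), after extending $p$ we have $m,L<\omega$ and $h\in H$ such that:
\begin{itemize}
\item $\dot q$ agrees with $s_\beta$ on $[m,\omega)$;
\item $p\rest\beta$ forces that $p(\beta)=(\dot u,\dot\varphi,h)$ is $(m,L,K)$-prepared, and it decides $\dot u\rest m$.
\end{itemize}
Then $p$ decides $\dot q\rest m$, say as $\nu$. Let $\dot v$ be a $\bP_{\gamma,\beta}$-name for the member of $S_\beta$ which agrees with $\nu$ below $m$ and with $\dot u$ on $[m,\omega)$. Note that $p$ forces $\dot v\ini\dot q$. Apply the induction hypothesis to $p\rest\beta$, $\dot v$ and $K+L$, obtaining $r$ and $g_0$. Define $g\in H$ by
\[
g(n)=\begin{cases}g_0(n)&\text{if }n<m,\\ \min\{g_0(n),\,h(n)-L\}&\text{if }n\ge m.\end{cases}
\]
We check that $r$ and $g$ work.

(a) Let $p'$ extend $p\rest\beta$ and force that $r\ini\dot v$ and $|\dot v(n)|+K+L\le g_0(n)$ for all $n$. Together with preparedness, this shows that $p'$ forces
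\[
|\dot u(n)|+L\le g(n)-K\qquad\text{for all }n\ge m.
\]
Put $h'(n)=h(n)$ for $n<m$ and $h'(n)=g(n)-K$ for $n\ge m$. Then $p'$ followed by $(\dot u,\dot\varphi,h')$ is a condition extending $p$. It forces $r\ini\dot v\ini\dot q$. It also forces $|\dot q(n)|+K\le g(n)$: for $n<m$ because $\dot q(n)=\dot v(n)$, and for $n\ge m$ because $s_\beta$ has width $h'$.

(b) Let $t\in S_\gamma$ have width $g$, with $r\ini t$. Since $g\le g_0$, some extension $p''$ of $p\rest\beta$ forces $t\parallel\dot v$. Let $\dot u'$ agree with $\dot u$ below $m$ and with $\dot v\vee t$ on $[m,\omega)$. Then $p''$ forces that $\dot u\ini\dot u'\in S_\beta$ and that $|\dot u'(n)|+L\le h(n)$ for $n\ge m$. So $p''$ followed by $(\dot u',\dot\varphi,h)$ is a condition extending $p$. For $n\ge m$ it forces $t(n)\ini s_\beta(n)=\dot q(n)$. For $n<m$ it forces that $t(n)$ is comparable with $\dot v(n)=\dot q(n)$.
\end{proof}

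\begin{proposition}\label{ccc}
Every admissible iteration is c.c.c.
\end{proposition}
\begin{proof}
Finite support iterations of c.c.c.\ forcing notions are c.c.c. So, by induction and Lemma \ref{basic}(4), it suffices to show that if $\alpha$ is even and $\bP_\alpha$ is c.c.c., then $\bP_\alpha$ forces $(\dagger)$ for $S_\alpha$.

Suppose first that $\alpha$ does not have cofinality $\omega_1$. Given $\langle q_\xi:\xi<\omega_1\rangle$ from $S_\alpha$, there is $t\in S_\alpha$ with $q_\xi\ini^*t$ for uncountably many $\xi$. Hence there are $m$ and $\xi<\eta$ such that $q_\xi\rest m=q_\eta\rest m$ and $q_\xi(n),q_\eta(n)\ini t(n)$ for all $n\ge m$. Then $q_\xi\parallel q_\eta$.

Now let $\cf(\alpha)=\omega_1$, and suppose that $p^*$ forces $\langle\dot q_\xi:\xi<\omega_1\rangle$ to be a counterexample to $(\dagger)$. Fix an increasing continuous sequence $\langle\gamma_\xi:\xi<\omega_1\rangle$ of even ordinals, cofinal in $\alpha$, with $p^*\in\bP_{\gamma_0}$. A counterexample remains one if its terms are replaced by $\ini$-larger members of $S_\alpha$. So we may assume that $p^*$ forces $s_{\gamma_\xi}\ini^*\dot q_\xi$ for all $\xi$.

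Let $\xi<\omega_1$ be a limit ordinal. Apply Lemma \ref{key}, in an extension by $\bP_{\gamma_\xi}$ whose generic filter contains $p^*$, to the trivial condition, $\dot q_\xi$ and $K=0$. Back in the ground model, this gives $p_\xi\in\bP_\alpha$ extending $p^*$, a function $g_\xi\in H$, and a simple name $\dot r_\xi$ for a member of $S_{\gamma_\xi}$, such that:
\begin{enumerate}
\item[(i)] $p_\xi$ forces that $\dot r_\xi\ini\dot q_\xi$ and that $\dot q_\xi$ has width $g_\xi$;
\item[(ii)] $p_\xi\rest\gamma_\xi$ forces that for every $t\in S_{\gamma_\xi}$ of width $g_\xi$ with $\dot r_\xi\ini t$, some condition of $\bP_{\gamma_\xi,\alpha}$ forces $t\parallel\dot q_\xi$.
\end{enumerate}
Both clauses persist when $p_\xi$ is extended. Choose $\zeta(\xi)<\xi$ such that $\dot r_\xi$ names a member of $S_{\gamma_{\zeta(\xi)}}$. Then $p_\xi$ forces $\dot r_\xi\ini^*s_{\gamma_{\zeta(\xi)}}\ini^*\dot q_\xi$. After extending $p_\xi$, we have $m_\xi<\omega$, a finite sequence $\rho_\xi$ and a simple name $\dot t_\xi$ such that:
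\begin{enumerate}
\item[(iii)] $p_\xi$ forces that $\dot q_\xi=\dot t_\xi$, that $\dot r_\xi\rest m_\xi=\rho_\xi$, and that
\[
\dot r_\xi(n)\ini s_{\gamma_{\zeta(\xi)}}(n)\ini\dot t_\xi(n)\qquad\text{for all }n\ge m_\xi.
\]
\end{enumerate}
Finally, choose $\varepsilon(\xi)<\xi$ with $p_\xi\rest\gamma_\xi\in\bP_{\gamma_{\varepsilon(\xi)}}$.

By Fodor's lemma there is an uncountable set $Z$ of limit ordinals on which $\zeta(\xi),\varepsilon(\xi),m_\xi,\rho_\xi,g_\xi$ have constant values $\zeta,\varepsilon,m,\rho,g$. Thinning $Z$, we may assume that for $\xi<\eta$ in $Z$ we have $p_\xi\in\bP_{\gamma_\eta}$ and $\dot t_\xi$ names a member of $S_{\gamma_\eta}$. As $\bP_{\gamma_\varepsilon}$ is c.c.c., there are $\xi<\eta$ in $Z$ such that $p_\xi\rest\gamma_\xi$ and $p_\eta\rest\gamma_\eta$ have a common extension in $\bP_{\gamma_\varepsilon}$. Then $p_\xi$ and $p_\eta\rest\gamma_\eta$ are compatible. Let $G\subseteq\bP_{\gamma_\eta}$ be a generic filter containing both.

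Put $t=\dot t_\xi[G]$, $r_\xi=\dot r_\xi[G]$ and $r_\eta=\dot r_\eta[G]$. Those assertions of (i) and (iii), for $\xi$ and for $\eta$, which concern only $\bP_{\gamma_\eta}$-names hold in $V[G]$. Thus $t$ has width $g$, and
\begin{align*}
r_\eta(n)&=\rho(n)=r_\xi(n)\ini t(n)&&\text{for }n<m,\\
r_\eta(n)&\ini s_{\gamma_\zeta}(n)\ini t(n)&&\text{for }n\ge m.
\end{align*}
By (ii) for $\eta$, we can extend $G$ to a $\bP_\alpha$-generic filter for which $t\parallel q_\eta$. This filter contains $p_\xi$, so $t=q_\xi$. It also contains $p^*$, which is a contradiction.
\end{proof}

We can now prove the main theorem. As usual, $\MA_{<\kappa}$ means that $\MA_\theta$ holds for all $\theta<\kappa$.

\begin{theorem}\label{thm:main}
Suppose $\kappa$ is regular and uncountable, and $\lambda=\lambda^{<\kappa}\ge\kappa$. Then there is a c.c.c.\ forcing notion $\bP$ of size $\lambda$ which forces the following:
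\begin{enumerate}
\item $2^{\aleph_0}=\lambda$, $\mathfrak b=\mathfrak d=\kappa$, and $\MA_{<\kappa}$.
\item $\Iso(\aleph_0)$. In particular, any two elementarily equivalent countable models have isomorphic ultrapowers with respect to every non-principal ultrafilter on $\omega$.
\item $\Iso(\aleph_1)$, if $\kappa=\aleph_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We define an admissible iteration whose length is the ordinal product $\delta=\lambda\cdot\kappa$. It is c.c.c.\ by Proposition \ref{ccc}. The even iterands have size at most the continuum, and the odd ones will have size less than $\kappa$. Since $\lambda^{\aleph_0}=\lambda$, by induction each $\bP_\alpha$ has a dense subset of size at most $\lambda$ and forces $2^{\aleph_0}\le\lambda$.

For each $j<\kappa$ there are at most $\lambda^{<\kappa}=\lambda$ nice $\bP_{\lambda\cdot j}$-names for partial orders on ordinals below $\kappa$. List them along the odd stages in $[\lambda\cdot j,\lambda\cdot(j+1))$. At such a stage force with the listed order if it is c.c.c.\ at that stage, and with Cohen forcing otherwise. Let $\bP$ be a dense subset of $\bP_\delta$ of size $\lambda$.

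Since $\cf(\delta)=\kappa$, a c.c.c.\ order on an ordinal below $\kappa$ in the final model, together with fewer than $\kappa$ dense sets, appears by some stage $\lambda\cdot j$. It is c.c.c.\ at all later stages, so it is used as an iterand. This gives $\MA_{<\kappa}$.

For even $\alpha$, the slalom $s_\alpha$ $\Fr$-captures all reals of $V^{\bP_\alpha}$, so it is not in $V^{\bP_\alpha}$. Hence $2^{\aleph_0}=\lambda$. Every real appears by some stage $\lambda\cdot j$, so by Lemma \ref{basic}(3) the $\ini^*$-increasing sequence $\langle s_{\lambda\cdot j}:j<\kappa\rangle$ is a coherent $\Fr$-cover of $\baire$ of width $\id$. The functions $n\mapsto\sup\ran s_{\lambda\cdot j}(n)$ form a scale of length $\kappa$, so $\mathfrak b=\mathfrak d=\kappa$. The cover witnesses $\Cov_0(\Fr,\id)$, and also $\Cov_1(\Fr,\id)$ if $\kappa=\aleph_1$. Clauses (2) and (3) now follow from Theorem \ref{thm:char}(3).
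\end{proof}

\begin{corollary}
If $\kappa=\kappa^{<\kappa}>\aleph_0$, then $\MA+2^{\aleph_0}=\kappa+\Iso(\aleph_0)$ holds in a c.c.c.\ extension.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Clause (3) of Theorem \ref{thm:main} cannot be extended to $\kappa>\aleph_1$. By \cite[Theorem 3.1]{GS2}, if $\mathfrak b>\aleph_1$ then some elementarily equivalent models of size at most $\aleph_1$ have no isomorphic ultrapowers on $\omega$.
\item De Bondt, Farah and Vignati \cite{DFV} proved from $\mathrm{OCA}_{\mathrm T}+\MA_{\aleph_1}$ that non-isomorphic countable linear orders have non-isomorphic reduced powers modulo $\Fr$. Hence $\Iso(\aleph_0)$ is independent of $\MA+2^{\aleph_0}=\aleph_2$.
\item If $\Iso(\mu)$ holds and $\cD$ is a P-point, then \emph{all} elementarily equivalent $\cD$-ultraproducts of models of size at most $\mu$ are isomorphic. Indeed, the countably many sets $\{n:M_n\models\phi\Leftrightarrow N_n\models\phi\}$ have a pseudo-intersection $A\in\cD$, and replacing $N_n$ by $M_n$ for $n\notin A$ makes the sequences $\Fr$-equivalent.
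\end{enumerate}
\end{remark}

\section{Two impossibility results}\label{imp}

In this section we first show that, without $\CH$, the last remark does not extend from P-points to all ultrafilters, even for countable models.

\begin{theorem}\label{thm:ch}
The following are equivalent:
\begin{enumerate}
\item $\CH$;
\item for every ultrafilter $\cD$, any two elementarily equivalent $\cD$-ultraproducts of countable models are isomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
Under $\CH$ such ultraproducts are finite or saturated of size $\aleph_1$, so (1) implies (2).

Assume (2). Identify the index set with $\omega\times\omega$, fix an ultrafilter $\mathcal U$, and let
\[
\cD=\{A\subseteq\omega\times\omega:\forall_{\mathcal U}n\ \forall_{\mathcal U}m\ ((n,m)\in A)\},\qquad k(n,m)=n.
\]
Then $\lim_{\cD}k=\infty$. By Theorem \ref{thm:char}(2), the product $\prod_{n,m}{}^m2$ has a coherent $\cD$-cover $\mathcal S$ of width $k$. For $y\in{}^\omega2$ put $x_y(n,m)=y\rest m$. For a slalom $s$ of width $k$, let $Y_s$ be the set of all $y$ such that $s$ $\cD$-captures $x_y$.

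For fixed $n$, at most $n$ reals $y$ satisfy $\forall_{\mathcal U}m\,(y\rest m\in\ran s(n,m))$, because $n+1$ distinct reals have distinct restrictions to all large $m$. Hence $Y_s$ is countable. Since $\mathcal S$ is a coherent cover and $\cD$ is an ultrafilter, the sets $Y_s$, $s\in\mathcal S$, form a chain under inclusion with union ${}^\omega2$. The union of a chain of countable sets has size at most $\aleph_1$, so $\CH$ holds.
\end{proof}

\begin{remark}
If $\prod_{\cD}M_n\equiv\prod_{\cD}N_n$, then the second player wins each fixed finite game in a finite vocabulary for $\cD$-almost all $n$. So the proviso $\limsup_n\mathbf k_n=\infty$ of \cite{GS2} holds automatically, and clause (2) of \cite[Theorem 2.22]{GS2}, as stated, implies $\CH$. The step which fails is \cite[Lemma 2.19]{GS2}, for widths which do not tend to infinity. For the function $k$ above, no slalom of width $k$ captures uncountably many $x_y$ modulo $\cD$, and hence none does so modulo the smaller filter used there. With $\lim$ in place of $\limsup$, the theorem follows from the case $\kappa=\aleph_1$ of Theorem \ref{thm:main}, since its hypotheses imply $\lambda^{\aleph_0}=\lambda$.
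\end{remark}

Our last result restricts the universes in which even one ultrafilter can work. Say that a slalom $s$ \emph{meets} $x\in\baire$ if $x(n)\in\ran s(n)$ for infinitely many $n$. We use the following characterizations, due to Miller and Bartoszy\'nski, which hold for every $k\in\baire$ with positive values (see \cite[Theorem 5.1]{CM}):
\begin{itemize}
\item $\non(\mathcal M)$ is the least size of a set of slaloms of width $k$ such that every $x\in\baire$ is met by one of them;
\item $\cov(\mathcal M)$ is the least size of a set $X\subseteq\baire$ such that no slalom of width $k$ meets all members of $X$.
\end{itemize}

\begin{theorem}
\begin{enumerate}
\item For $i<2$, if $\KT(\aleph_i)$ holds, then a single ultrafilter witnesses it for all pairs of models.
\item If an ultrafilter $\cD$ witnesses $\KT(\aleph_0)$ for all pairs, then
\[
\non(\mathcal M)\le\cf\big((\omega,<)^\omega/\cD\big)\le\cov(\mathcal M).
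\]
Hence $\KT(\aleph_0)$ implies $\non(\mathcal M)\le\cov(\mathcal M)$.
\item $\KT(\aleph_1)$ implies $\non(\mathcal M)=\aleph_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorem \ref{thm:char}(1), an ultrafilter which works for $\bA$ and $N^i$ works for all pairs.

(2) We use the notation from the proof of Lemma \ref{test}, for an isomorphism $\pi:(N^0)^\omega/\cD\to\bA^\omega/\cD$. We may take $k$ to have positive values. Let $\theta$ be the cofinality in question, let $\langle[f_\alpha]:\alpha<\theta\rangle$ be increasing and cofinal in $(\omega,<)^\omega/\cD$, and put $y_\alpha=[\langle e_{f_\alpha(n)}:n<\omega\rangle]$. Every element of $(N^0)^\omega/\cD$ has the form $[\langle a_{f(n)}:n<\omega\rangle]$, and it is $E$-related to $y_\alpha$ as soon as $[f]\le[f_\alpha]$. Therefore every $x\in\baire$ is $\cD$-captured, and so met, by $s_{y_\alpha}$ for all sufficiently large $\alpha<\theta$. This gives $\non(\mathcal M)\le\theta$. As $\theta$ is regular, any set of fewer than $\theta$ reals is met by a single $s_{y_\alpha}$, so $\theta\le\cov(\mathcal M)$.

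(3) By Theorem \ref{thm:char}(1), $\Cov_1(\cD,k)$ holds for some ultrafilter $\cD$ and some $k$, which we may enlarge to have positive values. Every real is met by one of the at most $\aleph_1$ slaloms of the cover.
\end{proof}

\end{document}
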